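\documentclass[12pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\M}{\textnormal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Shellability and polytopality of the quasi-arc complex of the M\"obius strip: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wilson proved that the quasi-arc complex of a M\"obius strip with $n$ marked points is shellable. We give a short proof that uses no induction and treats all $n$ alike. Each quasi-triangulation is assigned a point of $\R^n$, and any generic linear function sorts these points into a shelling. The points are the vertices of a simple polytope, so the complex is also polytopal.
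\end{abstract}

\tableofcontents

\section{Introduction}

The triangulations of a convex polygon are the facets of its arc complex, a sphere dual to the associahedron. Dupont and Palesi \cite{DP} extended this picture to non-orientable surfaces by admitting one-sided closed curves alongside arcs. They showed that, among unpunctured non-orientable surfaces, the resulting quasi-arc complex is finite just for $\M_n$, the M\"obius strip with $n$ marked boundary points. For $n\le 3$ it is the boundary of a polytope. Wilson \cite{W} pointed out that no root system is available to suggest a polytope for general $n$, and established the following necessary condition for one to exist.

\medskip
\noindent\textbf{Main Theorem.} (Theorem \ref{main}). \textit{For every $n\ge1$, the complex $Arc(\M_n)$ is shellable.}
\medskip

Wilson's proof first shells the arc complexes of the polygon and the cylinder. It then reduces to triangulations whose arcs all pass through the crosscap, and shells these by nested block decompositions, separately for even and odd $n$. We replace all of this by one observation. There are explicit vectors attached to the quasi-arcs, and explicit finite subsets of $\R^n$, such that a family of quasi-arcs is compatible exactly when its vectors have a common maximiser on each of the subsets. A few lines of linear algebra turn this into a shelling. We never need to know what a quasi-triangulation or a flip looks like.

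Wilson deduced sphericity from the theorem of Danaraj and Klee \cite{DK}. Our construction gives more.

\medskip
\noindent\textbf{Corollary.} (Corollary \ref{polytope}). \textit{For every $n\ge1$, $Arc(\M_n)$ is the boundary complex of a simplicial $n$-polytope, and hence a PL $(n-1)$-sphere.}
\medskip

Several ingredients have earlier sources. Shelling by a linear function is the idea of Bruggesser and Mani \cite{BM}, in its dual form. The quasi-arcs that avoid the crosscap, together with the core curve, behave like the tubes of a cycle \cite{CD}. Our sets $Y_I$ adapt the description of graph associahedra as Minkowski sums of simplices \cite{FS,P}, and truncating a cube along tubes gives the halohedron of Devadoss, Heath and Vipismakul \cite{DHV}. The vectors $e_i+e_j$, grouped according to pairwise intersecting chords, occur in the thrackle triangulation of De Loera, Sturmfels and Thomas \cite{DST}.

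Since \cite{W}, Panda \cite{Pa} has proved that the arc complex of $\M_n$ without the one-sided curve is collapsible, and Gu\'eritaud and Panda \cite{GP} have realised such complexes through strip deformations. Suthar \cite{S} describes a $g$-vector fan for $\M_n$, obtained from the doubled annulus. These results are not used below. We have not found an earlier proof of polytopality for general $n$.

Section \ref{quasi} recalls the quasi-arc complex and describes compatibility in $\M_n$. Section \ref{shell} reduces shellability to a system of linear inequalities, and Section \ref{mainsec} solves that system.

\section{Quasi-arc complexes}\label{quasi}

An \textbf{\textit{arc}} of $\M_n$ is a simple curve between two marked points, possibly equal, that is not isotopic to a point or to a boundary segment. A \textbf{\textit{quasi-arc}} is an arc or a one-sided simple closed curve, taken up to isotopy. Quasi-arcs are \textbf{\textit{compatible}} if they can be drawn disjointly in the interior of the surface.

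\begin{defn}
The faces of the \textbf{\textit{quasi-arc complex}} $Arc(\M_n)$ are the sets of pairwise compatible quasi-arcs. Its facets are the \textbf{\textit{quasi-triangulations}}.
\end{defn}

We use two basic facts, which are also the starting point of \cite{W}.

\begin{prop}[Dupont and Palesi, {\cite[Section 3]{DP}}]\label{flip}
Every quasi-triangulation $T$ of $\M_n$ has $n$ elements. For each $\gamma\in T$ there is a unique quasi-triangulation $\mu_\gamma(T)$ with $T\cap\mu_\gamma(T)=T\setminus\{\gamma\}$.
\end{prop}

View $\M_n$ as the projective plane minus the interior of a round disc $D$, with the marked points $[n]=\{1,\dots,n\}$ in cyclic order on $\partial D$. The \textbf{\textit{chord}} $ij$ is the segment of $D$ joining $i$ and $j$; it is a point if $i=j$. An \textbf{\textit{interval}} is a non-empty set of cyclically consecutive marked points, and $[n]$ itself counts as one. The quasi-arcs are as follows.

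\begin{itemize}
\item For $i,j\in[n]$, the non-separating arc $c_{ij}=c_{ji}$. It is the part in $\M_n$ of the projective line through $i$ and $j$, or of the tangent line to $D$ if $i=j$. As in \cite{W}, we call it a \textbf{\textit{c-arc}}.
\item For each interval $J\ne[n]$, the arc $b_J$ that cuts off a disc. Here $J$ is the set of marked points of that disc other than the ends of the arc.
\item The one-sided core curve, which we denote by $b_{[n]}$.
\end{itemize}

This list is standard; see for instance \cite[Section 2]{GP}. Indeed, by Euler characteristic, cutting along a non-separating arc leaves a disc, cutting along a separating arc leaves a disc and a M\"obius strip, and cutting along a one-sided curve leaves an annulus. So some homeomorphism fixing the boundary pointwise carries any quasi-arc to one on the list. Every such homeomorphism of the M\"obius strip is isotopic to the identity relative to the boundary \cite{E}.

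\begin{lem}\label{rules}
Two distinct quasi-arcs are compatible according to these rules.
\begin{enumerate}
\item[\textup{(C1)}] $c_{ij}$ and $c_{kl}$ are compatible if and only if the chords $ij$ and $kl$ meet, possibly at an end.
\item[\textup{(C2)}] $c_{ij}$ and $b_J$ are compatible if and only if $i,j\notin J$.
\item[\textup{(C3)}] $b_J$ and $b_K$ are compatible if and only if $J$ and $K$ are nested, or are disjoint and non-adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
(C1) Two projective lines meet exactly once. If the chords meet, then that point lies in $D$ and the arcs are compatible. If the chords are disjoint, close up any representatives of the arcs by their chords. The two closed curves are homotopic to lines, so they intersect, and they cannot do so in $D$.

(C2) The complement of $c_{ij}$ is a disc, so $c_{ij}$ always meets the core. Let $J\ne[n]$. An arc that starts in $J$ and does not cross $b_J$ stays in the disc cut off by $b_J$, so it is separating. If $i,j\notin J$, we avoid $c_{ij}$ by drawing $b_J$ close to the boundary.

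(C3) A separating arc drawn close to the boundary avoids the core. Two separating arcs are compatible exactly when their discs can be drawn nested or with disjoint interiors, which is the stated condition.
\end{proof}

\section{Shellability}\label{shell}

\subsection{Definition of shellability.}

Since all facets have $n$ elements, the usual definition takes the following form.

\begin{defn}
A \textbf{\textit{shelling}} of $Arc(\M_n)$ is a linear order on the quasi-triangulations such that, whenever $S$ precedes $T$, there is some $\gamma\in T\setminus S$ for which $\mu_\gamma(T)$ precedes $T$.
\end{defn}

\subsection{Reducing the problem to linear inequalities.}

\begin{prop}\label{criterion}
Suppose we are given $v_\gamma\in\R^n$ and $w_\gamma\in\R$ for each quasi-arc $\gamma$, and $p_T\in\R^n$ for each quasi-triangulation $T$, such that
\begin{equation}\label{star}
\ip{p_T}{v_\gamma}\le w_\gamma,\quad\text{with equality if and only if }\gamma\in T.
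\end{equation}
Then $\{v_\gamma:\gamma\in T\}$ is a basis of $\R^n$ for every $T$, and $Arc(\M_n)$ is shellable.
\end{prop}

\begin{proof}
Let $S$ and $T$ be quasi-triangulations and let $\gamma\in T$. By \eqref{star}, the number $\ip{p_T-p_S}{v_\gamma}$ is zero if $\gamma\in S$ and positive otherwise. In particular, $p_T-p_{\mu_\gamma(T)}$ pairs positively with $v_\gamma$ and is orthogonal to $v_\delta$ for all other $\delta\in T$. Hence the $n$ vectors of $T$ are independent, and form a basis.

The points $p_T$ are distinct by \eqref{star}. Choose $u\in\R^n$ so that the numbers $\ip{p_T}{u}$ are distinct, and list the quasi-triangulations in increasing order of these numbers. Suppose $S$ precedes $T$, and write $u=\sum_{\gamma\in T}\lambda_\gamma v_\gamma$. Then
\[
0<\ip{p_T-p_S}{u}=\sum_{\gamma\in T\setminus S}\lambda_\gamma\ip{p_T-p_S}{v_\gamma},
\]
so $\lambda_\gamma>0$ for some $\gamma\in T\setminus S$. For this $\gamma$ we have
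\[
\ip{p_T-p_{\mu_\gamma(T)}}{u}=\lambda_\gamma\ip{p_T-p_{\mu_\gamma(T)}}{v_\gamma}>0,
\]
so $\mu_\gamma(T)$ precedes $T$.
\end{proof}

\section{Main Theorem}\label{mainsec}

\subsection{Compatibility as simultaneous maximisation.}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and write $e_A=\sum_{i\in A}e_i$ for $A\subseteq[n]$. Set
\[
v_{c_{ij}}=e_i+e_j,\qquad v_{b_J}=-e_J.
\]

\begin{defn}
The two \textbf{\textit{sides}} of an interval $I$ are $I$ and $[n]\setminus I$. To each interval $I$ we attach two finite subsets of $\R^n$, called \textbf{\textit{menus}}:
\[
X_I=\{e_A : A\text{ is contained in one side of }I\},\qquad
Y_I=\{-e_B : B\subsetneq I\}.
\]
An element of a menu is \textbf{\textit{optimal}} for a quasi-arc $\gamma$ if it maximises $\ip{\,\cdot\,}{v_\gamma}$ on that menu.
\end{defn}

Both $A$ and $B$ may be empty. The optimal elements can be read off directly:

\begin{center}
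\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
 & $e_A\in X_I$ is optimal iff & $-e_B\in Y_I$ is optimal iff\\ \hline
$c_{ij}$ & $i,j\in A$ \ (if $i,j$ are on one side) & $i,j\notin B$\\
 & $i\in A$ or $j\in A$ \ (otherwise) & \\ \hline
$b_J$ & $A\cap J=\emptyset$ & $I\cap J\subseteq B$ \ (if $I\not\subseteq J$)\\
 & & $|B|=|I|-1$ \ (if $I\subseteq J$)
\end{tabular}
\end{center}

\begin{lem}\label{agree}
Let $T$ be a quasi-triangulation. Every menu has an element that is optimal for all $\gamma\in T$.
\end{lem}

\begin{proof}
Let $U$ be the union of the intervals $J$ with $b_J\in T$. By (C2), no c-arc of $T$ has an end in $U$. Fix an interval $I$.

Chords on opposite sides of $I$ are disjoint. So by (C1), some side $H$ of $I$ contains at least one end of every c-arc of $T$. The set $A=H\setminus U$ still contains all those ends that lie in $H$, and it misses $J$ for every $b_J\in T$. Thus $e_A\in X_I$ is optimal for all $\gamma\in T$.

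Now consider the intervals $J$ with $b_J\in T$ and $I\not\subseteq J$. By (C3), the maximal ones among them are pairwise disjoint and non-adjacent. If they covered the interval $I$, then one of them would contain it. So some $k\in I$ lies in none of them. The set $B=(I\cap U)\setminus\{k\}$ contains no end of a c-arc of $T$. For $b_J\in T$, it contains $I\cap J$ if $I\not\subseteq J$, and it equals $I\setminus\{k\}$ if $I\subseteq J$. Thus $-e_B\in Y_I$ is optimal for all $\gamma\in T$.
\end{proof}

\begin{lem}\label{disagree}
If two quasi-arcs are incompatible, then some menu has no element that is optimal for both.
\end{lem}

\begin{proof}
For $c_{ij}$ and $c_{kl}$ with disjoint chords, take $X_I$, where $I$ is an interval containing $i,j$ but neither of $k,l$. A common optimum would have $i,j,k,l\in A$, so $A$ would meet both sides of $I$.

For $c_{ij}$ and $b_J$ with $i\in J$, take $X_{[n]}$. A common optimum would have both $i\in A$ and $i\notin A$.

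For incompatible $b_J$ and $b_K$, the union $I=J\cup K$ is an interval contained in neither $J$ nor $K$. Take $Y_I$. A common optimum would have $B\supseteq J\cup K=I$.
\end{proof}

\subsection{Proof of Main Theorem.}

\begin{thm}[Main Theorem]\label{main}
For every $n\ge1$, the complex $Arc(\M_n)$ is shellable.
\end{thm}

\begin{proof}
For each quasi-triangulation $T$ and each menu $Z$, use Lemma \ref{agree} to choose $z_{Z,T}\in Z$ optimal for all members of $T$. Put
\[
p_T=\sum_Z z_{Z,T},\qquad w_\gamma=\sum_Z\,\max_{z\in Z}\,\ip{z}{v_\gamma},
\]
where the sums have one term $X_I$ and one term $Y_I$ for each interval $I$. Then $\ip{p_T}{v_\gamma}\le w_\gamma$, with equality exactly when every $z_{Z,T}$ is optimal for $\gamma$.

If $\gamma\in T$, equality holds by our choice. If $\gamma\notin T$, then $\gamma$ is incompatible with some $\delta\in T$, because $T$ is maximal. In the menu $Z$ given by Lemma \ref{disagree}, the element $z_{Z,T}$ is optimal for $\delta$, and therefore not for $\gamma$. This proves \eqref{star}, and Proposition \ref{criterion} gives the shelling.
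\end{proof}

\begin{cor}\label{polytope}
For every $n\ge1$, $Arc(\M_n)$ is the boundary complex of a simplicial $n$-polytope, and hence a PL $(n-1)$-sphere.
\end{cor}

\begin{proof}
Let $P=\{x\in\R^n:\ip{x}{v_\gamma}\le w_\gamma\text{ for all }\gamma\}$. It is bounded, since the $v_\gamma$ include $2e_i$ and $-e_i$ for every $i$. The inequalities tight at $p_T$ are those indexed by $T$, and their normals form a basis. So $P$ has dimension $n$, and $p_T$ is a vertex with exactly $n$ edges, one for each $\gamma\in T$. The edge on which the inequalities of $T\setminus\{\gamma\}$ remain tight ends at the vertex $p_{\mu_\gamma(T)}$.

The graph of a polytope is connected, so $P$ has no vertices besides the $p_T$. Thus $P$ is simple and its facets correspond to the quasi-arcs. By \eqref{star}, a set of facets shares a vertex exactly when its quasi-arcs lie in a common quasi-triangulation. So the dual of $P$ has boundary complex $Arc(\M_n)$.
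\end{proof}

\begin{rmk}
The polytope $P$ is the Minkowski sum of the convex hulls of the menus, because that sum satisfies all the inequalities and contains every $p_T$. For $n=2$ it is the hexagon given by $-1\le x_1,x_2\le3$ and $-1\le x_1+x_2\le4$.
\end{rmk}

\begin{rmk}
The link of $c_{11}$ is the arc complex of the $(n+2)$-gon. The link of $b_{[n]}$ is the arc complex of the cylinder with all $n$ marked points on one boundary component. Links in a shellable complex are shellable \cite[Lecture 8]{Z}, so the two auxiliary shellability results of \cite{W} follow as well.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BM} H. Bruggesser and P. Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. 29 (1971), 197--205.

\bibitem{CD} M. Carr and S. L. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. 153 (2006), 2155--2168.

\bibitem{DK} G. Danaraj and V. Klee, \emph{Shellings of spheres and polytopes}, Duke Math. J. 41 (1974), 443--451.

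\bibitem{DST} J. A. De Loera, B. Sturmfels and R. R. Thomas, \emph{Gr\"obner bases and triangulations of the second hypersimplex}, Combinatorica 15 (1995), 409--424.

\bibitem{DHV} S. L. Devadoss, T. Heath and C. Vipismakul, \emph{Deformations of bordered Riemann surfaces and associahedral polytopes}, arXiv:1002.1676.

\bibitem{DP} G. Dupont and F. Palesi, \emph{Quasi-cluster algebras from non-orientable surfaces}, J. Algebraic Combin. 42 (2015), 429--472. Section numbers refer to arXiv:1105.1560.

\bibitem{E} D. B. A. Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.

\bibitem{FS} E. M. Feichtner and B. Sturmfels, \emph{Matroid polytopes, nested sets and Bergman fans}, Port. Math. 62 (2005), 437--468.

\bibitem{GP} F. Gu\'eritaud and P. Panda, \emph{Polyhedral realisations of finite arc complexes using strip deformations}, arXiv:2505.01285.

\bibitem{Pa} P. Panda, \emph{Strong collapsibility of the arc complexes of orientable and non-orientable crowns}, arXiv:2402.10530.

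\bibitem{P} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{S} A. Suthar, \emph{Curve integral formula for the M\"obius strip}, arXiv:2603.03393.

\bibitem{W} J. Wilson, \emph{Shellability and sphericity of the quasi-arc complex of the M\"obius strip}, arXiv:1510.05419. Published as \emph{Shellability and sphericity of finite quasi-arc complexes}, Discrete Comput. Geom. 59 (2018), 680--706.

\bibitem{Z} G. M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
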